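\documentclass[a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[A linear Matsusaka theorem]{A Linear Matsusaka Theorem for $T$-Varieties of Complexity One}
\author{Claude}
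\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal projective variety of dimension $n$ with an effective action of an $(n-1)$-dimensional torus, let $L$ be an ample Cartier divisor, and put $I=(K_X+4nL)\cdot L^{n-1}$. We prove that $kL$ is basepoint free for $k\geq 16I$ and has no higher cohomology for $k\geq 4n(n+3)I$. For $k\geq 4n(n+11)I$ it embeds $X$ as a projectively normal variety with a Koszul coordinate ring. There is no further assumption on the singularities. The linear dependence on $I$ is optimal in every dimension, and the bound for freeness is asymptotically sharp up to the factor $16$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

On a toric variety an ample Cartier divisor $L$ is basepoint free and has no higher cohomology, and in dimension $n\geq 2$ the multiple $(n-1)L$ is very ample \cite{EW}. On a curve of genus $g$ one needs $(2g+1)L$ in general. Varieties with a torus action of complexity one combine these two situations. Petersen and S\"u{\ss} \cite{PS} described their invariant divisors and decided which of them are ample or semiample. This leaves the question \emph{which} multiples of an ample divisor are free or very ample.

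For smooth complex varieties, Matsusaka's big theorem \cite{Mat,KM} bounds such a multiple in terms of $n$, $L^n$ and $K_X\cdot L^{n-1}$. The effective versions of Siu \cite{Siu} and Demailly \cite{Dem} are polynomial in the two intersection numbers, with a degree that grows exponentially in $n$. On surfaces Fern\'andez del Busto \cite{FdB} found a quadratic bound, which is essentially optimal by an example of Xiao reproduced there.

In complexity one, Ilten and S\"u{\ss} \cite{IS} encoded polarized varieties by divisorial polytopes and gave a finite procedure for testing projective normality. Altmann and Ilten \cite{AI} proved Fujita's freeness conjecture for rational Gorenstein singularities. They also constructed smooth $\C^*$-surfaces on which arbitrarily high multiples of an ample divisor have base points. So there is no bound in terms of the dimension alone. We show that there is a \emph{linear} bound in a single intersection number, in all dimensions and for all normal singularities.

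\begin{thm}\label{thm:main}
Let $X$ be a normal complex projective variety of dimension $n\geq 2$ with an effective action of a torus of dimension $n-1$. Let $L$ be an ample Cartier divisor on $X$. Then
\[I:=(K_X+4nL)\cdot L^{n-1}\]
is a positive integer, and the following holds.
\begin{enumerate}
\item For $k\geq 16\,I$ the divisor $kL$ is basepoint free.
\item For $k\geq 4n(n+3)\,I$ and $i>0$ we have $H^i(X,kL)=0$.
\item For $k\geq 4n(n+11)\,I$ the divisor $kL$ is very ample, the embedding is projectively normal, and its homogeneous coordinate ring is Koszul.
\item For $p\geq 1$ and $k\geq \big(4n(n+11)+48(p-1)\big)\,I$ the divisor $kL$ has property $(N_p)$.
\end{enumerate}
\end{thm}

Here $K_X$ is just a Weil divisor. The variety $X$ need not be $\mathbb{Q}$-Gorenstein or Cohen--Macaulay, and its singularities need not be rational. The theorem concerns multiples of $L$. It does not settle Fujita's very ampleness conjecture for adjoint divisors, nor Oda's question on smooth toric varieties, and we do not expect the numerical constants to be best possible.

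In Section~\ref{sec:tvar} we collect what is needed from \cite{PS} and \cite{IS}. We attach three integers to $(X,L)$: the genus $g$ of the quotient curve, the normalized volume $V$ of the weight polytope, and a number $s$ which counts multiple fibers.

Section~\ref{sec:multiples} contains the proof. Its first half shows that the product $(2g+s+1)V$ is at most $16I$ unless $X$ is toric. Its second half shows that this product controls base points and cohomology. The main point there is that the cohomology coming from non-rational singularities is periodic along the contracted vertices of the weight polytope, starting from an explicit degree.

Section~\ref{sec:compare} compares the bounds with the actual thresholds for toric varieties, for products with a curve, and for a family of rational $\C^*$-surfaces.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Polarized T-Varieties}
\label{sec:tvar}
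%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $(X,L)$ is as in Theorem~\ref{thm:main}. The torus $T$ has dimension $d=n-1$ and character lattice $M$.

\begin{defn}[{\cite[\S 3]{IS}}]
A \emph{divisorial polytope} on a smooth projective curve $Y$ consists of a $d$-dimensional lattice polytope $\Box\subset M_\RR$ and concave piecewise affine functions $\Psi_P:\Box\to\RR$ for $P\in Y$, almost all of them zero. Writing $\Psi(u)=\sum_P\Psi_P(u)P$, one requires that
\begin{enumerate}
\item the vertices of the graph of each $\Psi_P$ lie in $M\times\Z$,
\item $\deg\Psi>0$ on the interior of $\Box$,
\item $\Psi(a)$ is principal for every vertex $a$ of $\Box$ with $\deg\Psi(a)=0$.
\end{enumerate}
\end{defn}

\begin{notation}
Put $\tM=M\oplus\Z$ and denote the last coordinate of $w\in\tM_\RR$ by $|w|$. We identify $\Box$ with $\Box\times\{1\}$. Let $\omega$ be the cone over $\Box$, and extend $\Psi$ to $\omega$ homogeneously of degree one. We set
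\[\tau(w):=\deg\Psi(w).\]
The functions $\Psi_P$ and $\tau$ are superadditive on $\omega$, and $\tau\geq 0$. For a facet $F$ of $\Box$ let $\rho_F$ be the primitive integral linear form on $\tM$ which vanishes on $F$ and is nonnegative on $\omega$.

A vertex $a$ of $\Box$ with $\tau(a)=0$ is called \emph{contracted}, and $E$ denotes the set of these. At all other vertices of $\Box$ we have $\tau\geq 1$.
\end{notation}

By \cite[3.23]{PS} and \cite[\S 3]{IS} the pair $(X,L)$ comes from a divisorial polytope, in the sense that
\begin{equation}\label{eq:ring}
R:=\bigoplus_{k\geq 0}H^0(X,kL)=\bigoplus_{w\in\omega\cap\tM}H^0\big(Y,\fl{\Psi(w)}\big)\,\chi^w ,
\end{equation}
where $\chi^w$ has degree $|w|$. We fix such a description.

\begin{defn}
A \emph{cell} of $P\in Y$ is a maximal domain of linearity $c\subset\Box$ of $\Psi_P$. Let $\ell_c$ be the linear form on $\tM_\RR$ which agrees with $\Psi_P$ on $c$. The \emph{multiplicity} $\mu(c)$ is the least positive integer such that $\mu(c)\ell_c$ is integral.

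An interior point $x\in\Box$ is \emph{general} if for every $P$ it lies in the interior of a cell $c_P(x)$ of $P$. For such a point put
\[\mu_P(x):=\mu(c_P(x)),\qquad s(x):=\#\{P\in Y\mid \mu_P(x)>1\}.\]
\end{defn}

Thus $\Psi_P=\min_c\ell_c$ on $\omega$, where $c$ runs over the cells of $P$. The three integers mentioned in the introduction, and their relevant product, are
\[g:=g(Y),\qquad V:=d!\vol(\Box),\qquad s:=\max_x s(x),\qquad \Lambda:=(2g+s+1)V.\]

\begin{lem}\label{lem:basic}
\
\begin{enumerate}
\item For $w\in\omega\cap\tM$ we have $\deg\fl{\Psi(w)}\geq\tau(w)-s$.
\item Every cell satisfies $\mu(c)\leq V$.
\item For a facet $F$ and a vertex $b$ of $\Box$ we have $\rho_F(b)\leq V$.
\item If $(a,\Psi_P(a))$ is a vertex of the graph of $\Psi_P$, then $a\in E$ or $\tau(a)\geq 1/V$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume $w\neq 0$. If $x$ is general and close to $w/|w|$, then $w/|w|$ lies in all the cells $c_P(x)$. Hence $\Psi_P(w)$ is an integer whenever $\mu_P(x)=1$.

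(2) Choose $n$ affinely independent vertices of $c$. They span a sublattice of $\tM$ of index at most $V$, and $\ell_c$ is integral on it.

(3) The pyramid over $F$ with apex $b$ has normalized volume at least $\rho_F(b)$.

(4) This is clear if $a$ is a vertex of $\Box$. Otherwise write $a=\sum\lambda_iv_i$ as a convex combination of $n$ affinely independent vertices of $\Box$. Then $\lambda_i\in\frac1N\Z$, where $N\leq V$ is the normalized volume of their convex hull. As $(a,\Psi_P(a))$ is a vertex of the graph, the number $\Psi_P(a)-\sum\lambda_i\Psi_P(v_i)$ is positive, and so it is at least $1/N$. The corresponding differences at the other points of $Y$ are nonnegative. Summing over $Y$ gives $\tau(a)\geq 1/N+\sum\lambda_i\tau(v_i)\geq 1/V$.
\end{proof}

Next we recall the invariant prime divisors from \cite{PS}; for the translation into polytopes see also \cite[\S 3.2]{AI}. There is a divisor $D_c$ for each cell $c$ of each point $P$, and a divisor $D_F$ for each facet $F$ of $\Box$ on which $\tau$ is not identically zero. A section $f\chi^w\in R$ vanishes along them to the orders
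\begin{equation}\label{eq:orders}
\mu(c)\big(\ord_Pf+\ell_c(w)\big)\qquad\text{and}\qquad\rho_F(w),
\end{equation}
respectively \cite[3.14, 3.19]{PS}. For the remaining facets we put $D_F:=0$. By \cite[3.21]{PS},
\begin{equation}\label{eq:canonical}
K_X=\sum_{P,\,c}\big(\mu(c)K_Y(P)+\mu(c)-1\big)D_c-\sum_FD_F ,
\end{equation}
where $K_Y(P)$ is the coefficient of $P$ in a canonical divisor of $Y$.

\begin{rmk}\label{rmk:contraction}
The quotient map $X\dashrightarrow Y$ is resolved by
\[Y\xleftarrow{\ \pi\ }\tX:=\Proj_Y\bigoplus_{w\in\omega\cap\tM}\CO_Y\big(\fl{\Psi(w)}\big)\xrightarrow{\ r\ }X .\]
Here $r$ is proper and birational, and $r^*\CO_X(L)=\CO_{\tX}(1)$, cf.\ \cite[3.1]{AH} and \cite[\S 2.1]{AI}. Since $r^*L$ is $\pi$-ample, the fibers of $r$ are finite over $Y$. Thus they have dimension at most one.

A local parameter at $P$ identifies $\pi$, over a neighborhood of $P$, with an \'etale base change of the toric variety over $\mathbb{A}^1$ given by the lattice polyhedron $\{(u,j)\mid u\in\Box,\ j\geq-\Psi_P(u)\}$. This has two consequences.
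\begin{enumerate}
\item The $T$-fixed points of $\pi^{-1}(P)$ correspond to the vertices $(a,\Psi_P(a))$ of the graph of $\Psi_P$. A section $f\chi^w$ of $r^*(kL)$ is nonzero at such a point if and only if $w=ka$ and $\ord_Pf=-k\Psi_P(a)$.
\item Toric vanishing \cite[9.2.3]{CLS} gives $R^j\pi_*\CO_{\tX}(k)=0$ for $j>0$ and $k\geq 0$. For $k\geq0$ we therefore have
\[H^i(\tX,r^*(kL))=\bigoplus_{w\in\omega\cap\tM,\ |w|=k}H^i\big(Y,\fl{\Psi(w)}\big).\]
\end{enumerate}
\end{rmk}

\begin{rmk}\label{rmk:toric}
Suppose that $Y=\PP^1$ and that $\Psi_P$ is the restriction of an integral linear form for all but at most two points $P$. After subtracting principal divisors which depend linearly on $w$, we may assume that $\Psi$ is supported at $0$ and $\infty$. Then \eqref{eq:ring} is a semigroup algebra, and $X$ is toric with respect to a bigger torus.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
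\section{Multiples of ample divisors}
\label{sec:multiples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first bound $\Lambda$ by intersection numbers. Afterwards we express all thresholds in terms of $\Lambda$ and $V$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Intersection numbers}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\nu$ be the Lebesgue measure on $\Box$, scaled to have total mass $V$. By \cite[3.31]{PS} we have $L^n=n\int\tau\,d\nu$.

\begin{defn}
For a general point $x\in\Box$ we put
\[\delta(x):=2g-2+\sum_P\Big(1-\frac1{\mu_P(x)}\Big),\qquad t_x:=\sum_P\ell_{c_P(x)},\qquad m(x):=\max_{u\in\Box}t_x(u).\]
\end{defn}

The linear form $t_x$ describes the tangent plane to the graph of $\tau$ at $x$. It satisfies $t_x(x)=\tau(x)>0$ and
\begin{equation}\label{eq:tangent}
t_x(u)=\tau(u)+\sum_P\big(\ell_{c_P(x)}(u)-\Psi_P(u)\big)\qquad(u\in\Box),
\end{equation}
where all terms on the right are nonnegative.

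\begin{prop}\label{prop:intersection}
We have
\begin{equation}\label{eq:KL}
K_X\cdot L^d=\int\delta\,d\nu-\sum_FD_F\cdot L^d ,
\end{equation}
and for every $v\in\Box$
\begin{equation}\label{eq:stokes}
\int t_x(v)\,d\nu(x)+\sum_F\rho_F(v)\,D_F\cdot L^d=L^n .
\end{equation}
\end{prop}

\begin{proof}
We read off the degree of an invariant prime divisor $D$ from the Hilbert function of $R/J$, where $J\subset R$ is the ideal of $D$.

Let $D=D_c$. By \eqref{eq:orders} the space $(R/J)_w$ is zero unless $w$ lies in the cone over $c$ and $\ell_c(w)\in\Z$. In that case its dimension is at most one. It equals one if $\tau(w)\geq 2g+s$, because $\fl{\Psi(w)}$ is then basepoint free. As $\tau$ is positive on the interior of $\Box$, only $o(k^d)$ weights of degree $k$ violate this inequality. The sublattice $\{\ell_c\in\Z\}$ of $\tM$ has index $\mu(c)$ and contains elements of degree one. Hence $D_c\cdot L^d=\nu(c)/\mu(c)$.

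Let $D=D_F$. Then $R/J$ is the sum of the spaces $R_w$ with $\rho_F(w)=0$, and $\dim R_w=\tau(w)+O(1)$. Hence $D_F\cdot L^d=d!\int_F\tau\,d\sigma$, where $\sigma$ is the lattice measure on $F$. This also holds if $D_F=0$. Now \eqref{eq:KL} follows from \eqref{eq:canonical}.

Finally, the vector field $x\mapsto\tau(x)(x-v)$ on $\Box$ is Lipschitz, and at general points it has divergence $n\tau(x)-t_x(v)$. Its flux through $F$ is $\rho_F(v)\int_F\tau\,d\sigma$. The divergence theorem, multiplied by $d!$, is \eqref{eq:stokes}.
\end{proof}

\begin{cor}\label{cor:average}
We have $\int(\delta+3m)\,d\nu\leq(K_X+3nL)\cdot L^d$.
\end{cor}

\begin{proof}
Choose vertices $v_1,\ldots,v_n$ of $\Box$ which span a simplex of maximal volume. By maximality, the barycentric coordinates of every point of $\Box$ with respect to this simplex have absolute value at most one. Since $t_x(v_i)\geq0$, this gives $m(x)\leq\sum_it_x(v_i)$. No facet contains all the $v_i$, so $\sum_i\rho_F(v_i)\geq1$ for all $F$.

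Put $B:=\sum_FD_F\cdot L^d\geq0$. Summing \eqref{eq:stokes} over the $v_i$ yields $\int m\,d\nu\leq nL^n-B$. Together with \eqref{eq:KL} we get
\[\int(\delta+3m)\,d\nu\leq K_X\cdot L^d+3nL^n-2B.\qedhere\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The size of the divisorial polytope}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The number $\delta(x)$ is the canonical degree of an orbifold structure on $Y$. It may be zero or negative. In these cases integrality forces $m(x)$ to be large, unless $X$ is toric.

\begin{lem}\label{lem:pointwise}
Assume that $X$ is not toric. Then every general point $x$ satisfies
\[\delta(x)+3m(x)\geq\max\Big\{\frac14,\ \frac{2g+s(x)+1}{16}\Big\}.\]
\end{lem}

\begin{proof}
We drop $x$ from $\delta(x)$, $m(x)$ and $\mu_P(x)$. Let $Q\in Y$, and let $N$ be a common multiple of the $\mu_P$ with $P\neq Q$. Then
\begin{equation}\label{eq:lcm}
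m\geq 1/N.
\end{equation}
Indeed, $t_x$ takes values in $\frac1N\Z$ at the vertices of $c_Q(x)$, and one of these values is positive since $t_x(x)>0$.

Put $q:=2g+s(x)$. We always have $\delta\geq q/2-2$, which proves the claim for $q\geq5$. Let $q\leq4$. If $g\geq1$, then either $\delta\geq\frac12$, or $g=1$ and $s(x)=0$. In the latter case $\delta=0$, and $m\geq1$ by \eqref{eq:lcm}. This leaves $g=0$, where we order the multiplicities bigger than one as $\mu_1\leq\mu_2\leq\cdots$.

Let $s(x)=4$. If $\mu_3\geq3$, then $\delta\geq\frac13>\frac5{16}$. If $\mu_3=2$, then $\delta\geq0$, and $m\geq\frac12$ by \eqref{eq:lcm}.

Let $s(x)=3$. Here \eqref{eq:lcm} gives $m\geq1/(\mu_1\mu_2)$, and so
\[\delta+3m\geq1-\frac1{\mu_1}-\frac1{\mu_2}\Big(2-\frac3{\mu_1}\Big)\geq1-\frac3{\mu_1}+\frac3{\mu_1^2}\geq\frac14.\]

Let $s(x)\leq2$. By Remark~\ref{rmk:toric} there are three points $P$ at which $\Psi_P$ is not an integral linear form. One of them has $\mu_P=1$. For this point $\ell:=\ell_{c_P(x)}$ is integral, and hence different from $\Psi_P$. The nonnegative convex function $\ell-\Psi_P$ is then positive at some vertex of $\Box$, where its value is an integer. Thus $m\geq1$ by \eqref{eq:tangent}, and $\delta+3m\geq1$.
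\end{proof}

\begin{thm}\label{thm:size}
If $X$ is not toric, then $V\leq4I$ and $\Lambda\leq16I$.
\end{thm}

\begin{proof}
Corollary~\ref{cor:average} and Lemma~\ref{lem:pointwise} give
\begin{equation}\label{eq:integrated}
V\leq4(I-nL^n),\qquad\int\big(2g+s(x)+1\big)\,d\nu(x)\leq16(I-nL^n).
\end{equation}
It remains to compare the maximum of $s(x)$ with its mean value. Choose a general point $x_0$ with $s(x_0)=s$, and vertices $v_1,\ldots,v_n$ of $\Box$ whose convex hull contains $x_0$.

Let $x$ be general. There are at least $s-s(x)$ points $P$ with $\mu_P(x_0)>1$ and $\mu_P(x)=1$. For each of them the form $\ell=\ell_{c_P(x)}$ is integral, and $\ell(x_0)>\Psi_P(x_0)$ because $x_0\notin c_P(x)$. By convexity $\ell-\Psi_P$ is positive, hence at least one, at some $v_i$. Now \eqref{eq:tangent} shows that
\[s-s(x)\leq\sum_it_x(v_i).\]
By \eqref{eq:stokes} the integral of the right hand side is at most $nL^n$. Adding this to \eqref{eq:integrated} yields $\Lambda\leq16(I-nL^n)+nL^n\leq16I$.
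\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Base points}
%%%%%%%%%%%%%%%%%%%%%%%%

As in \cite[\S 2.3]{AI}, freeness can be tested at the fixed points.

\begin{prop}\label{prop:free}
The divisor $kL$ is basepoint free for all $k\geq\Lambda$.
\end{prop}

\begin{proof}
It suffices to treat $r^*(kL)$. If its base locus is nonempty, then it contains a $T$-fixed point. By Remark~\ref{rmk:contraction} this point belongs to a vertex $(a,\Psi_P(a))$ of the graph of some $\Psi_P$, and $P$ is a base point of $\fl{\Psi(ka)}$.

If $a\in E$, this divisor is principal. Otherwise Lemma~\ref{lem:basic} gives
\[\deg\fl{\Psi(ka)}\geq k/V-s>2g.\]
In both cases it has no base points.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Higher cohomology}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\mm\subset R$ be the ideal spanned by the elements of positive degree. We consider the $\tM$-graded $R$-module
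\[H:=\bigoplus_{w\in\omega\cap\tM}H^1\big(Y,\fl{\Psi(w)}\big).\]
Subscripts $w\in\tM$ refer to the fine grading and subscripts $k\in\Z$ to the grading by $|w|$. By Lemma~\ref{lem:basic}(1),
\begin{equation}\label{eq:support}
H_w\neq0\quad\Longrightarrow\quad\tau(w)\leq2g-2+s<\Lambda/V.
\end{equation}
If $X$ has non-rational singularities, then $H$ is nonzero in all large degrees. It is the local cohomology of $H$ that we have to bound.

\begin{lem}\label{lem:leray}
The module $H$ is finitely generated of Krull dimension at most $n-1$. For $i\geq0$ and $k\geq0$ we have $H^{i+1}(X,kL)\cong H^i_\mm(H)_k$.
\end{lem}

\begin{proof}
Put $\mathcal{H}:=R^1r_*\CO_{\tX}$. Since $X$ is normal, $r_*\CO_{\tX}=\CO_X$, and the support of $\mathcal{H}$ has dimension at most $n-2$. By Remark~\ref{rmk:contraction} the direct images $R^jr_*\CO_{\tX}$ vanish for $j\geq2$, and the only higher cohomology group of $r^*(kL)$ is $H^1=H_k$. The Leray spectral sequence therefore reduces to an exact sequence
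\[0\to H^1(X,kL)\to H_k\to H^0(X,\mathcal{H}(kL))\to H^2(X,kL)\to0\]
and isomorphisms $H^j(X,\mathcal{H}(kL))\cong H^{j+2}(X,kL)$ for $j\geq1$.

The middle map is $R$-linear, and it is bijective for large $k$ by Serre vanishing. So $H$ is finitely generated, and $\mathcal{H}$ is its associated sheaf on $X=\Proj R$. The claim now follows from the usual comparison of local cohomology with sheaf cohomology.
\end{proof}

For $a\in E$ choose $f_a$ with $\divisor f_a=-\Psi(a)$, and put $z_a:=f_a\chi^a\in R_1$.

\begin{defn}
Let $\lambda\geq\Lambda$. An $\tM$-graded subquotient $N$ of $H$ is called \emph{$\lambda$-stable} if multiplication by $z_a$ is a bijection $N_w\to N_{w+a}$ for all $a\in E$ and $w\in\tM$ with $w-\lambda a\in\omega$.
\end{defn}

\begin{lem}\label{lem:stable}
The module $H$ is $\Lambda$-stable.
\end{lem}

\begin{proof}
Let $a\in E$ and $w-\Lambda a\in\omega$. The map $z_a:H_w\to H_{w+a}$ comes from an inclusion of line bundles on a curve, so it is surjective. We may thus assume $H_w\neq0$. It then suffices to prove $\Psi(w+a)=\Psi(w)+\Psi(a)$.

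For each $P$ choose a cell whose linear form $\ell_P$ satisfies $\ell_P(w)=\Psi_P(w)$. Using $\tau(a)=0$ we find
\[0\leq\tau(w-\Lambda a)\leq\sum_P\ell_P(w-\Lambda a)=\tau(w)-\Lambda\sum_P\big(\ell_P(a)-\Psi_P(a)\big).\]
By Lemma~\ref{lem:basic}(2) each term of the last sum is either zero or at least $1/V$. Since $\tau(w)<\Lambda/V$ by \eqref{eq:support}, all of them are zero. Hence
\[\Psi_P(w+a)\leq\ell_P(w+a)=\Psi_P(w)+\Psi_P(a),\]
and the opposite inequality is superadditivity.
\end{proof}

\begin{lem}\label{lem:operations}
Let $N$ be $\lambda$-stable and let $b\in E$.
\begin{enumerate}
\item Let $N'\subset N$ consist of the elements killed by a power of $z_b$. Then $N'$ and $N/N'$ are $\lambda$-stable.
\item The module $N/z_bN$ is $(\lambda+V)$-stable.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $w-\lambda a\in\omega$. Then $z_a$ is bijective on $N_{w+jb}$ for all $j\geq0$. So an element of $N_w$ is killed by $z_b^j$ if and only if its image in $N_{w+a}$ is.

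(2) Let $w-(\lambda+V)a\in\omega$. As $z_a:N_w\to N_{w+a}$ is bijective, we only need $z_aN_{w-b}=N_{w-b+a}$. This is trivial if $w-b+a\notin\omega$.

Otherwise it follows from stability once we know that $w-b-\lambda a\in\omega$, which we check on each facet $F$. If $\rho_F(a)=0$, then
\[\rho_F(w-b-\lambda a)=\rho_F(w-b+a)\geq0.\]
If $\rho_F(a)\geq1$, then Lemma~\ref{lem:basic}(3) gives
\[\rho_F(w-b-\lambda a)\geq V\rho_F(a)-\rho_F(b)\geq0.\qedhere\]
\end{proof}

We now run the hyperplane section argument familiar from Castelnuovo--Mumford regularity. The set $E$ can be large, but the stability constant grows only in those steps which lower the dimension.

\begin{prop}\label{prop:local}
Let $N$ be $\lambda$-stable of Krull dimension at most $e$, where $e\geq0$. Then $H^i_\mm(N)_k=0$ for all $i\geq0$ and all $k\geq n(\lambda+eV)$.
\end{prop}

\begin{proof}
First suppose that every $z_a$ with $a\in E$ acts nilpotently on $N$. This is automatic for $e=0$. Assume that $N_w\neq0$ for some $w$ with $|w|\geq n\lambda$. We write $w$ as a nonnegative combination of $n$ vertices of $\Box$. One of them, say $a$, has coefficient at least $\lambda$. Then $w-\lambda a\in\omega$, and \eqref{eq:support} gives
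\[\lambda\tau(a)\leq\tau(w)<\lambda.\]
Hence $a\in E$. By stability every power of $z_a$ is injective on $N_w$, a contradiction. So $N$ has finite length and vanishes in all degrees $k\geq n\lambda$, which proves the claim in this case.

In general we use induction on $e$, and for fixed $e$ on the number of $a\in E$ for which $z_a$ is not nilpotent on $N$. Let $b$ be one of them. Take $N'$ as in Lemma~\ref{lem:operations} and put $N'':=N/N'$. The claim holds for $N'$ by the inner induction.

The element $z_b$ is a nonzerodivisor on $N''$. Thus $Q:=N''/z_bN''$ has dimension at most $e-1$, and it is $(\lambda+V)$-stable. By the outer induction its local cohomology vanishes in all degrees $k\geq n(\lambda+eV)$. For these $k$ the second map in the exact sequence
\[H^{i-1}_\mm(Q)_{k+1}\longrightarrow H^i_\mm(N'')_k\xrightarrow{\ z_b\ }H^i_\mm(N'')_{k+1}\]
is injective. Every element of $H^i_\mm(N'')$ is killed by a power of $z_b$, so $H^i_\mm(N'')_k=0$. The claim for $N$ follows from those for $N'$ and $N''$.
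\end{proof}

Combining Lemma~\ref{lem:leray}, Lemma~\ref{lem:stable} and Proposition~\ref{prop:local} we obtain

\begin{thm}\label{thm:vanishing}
We have $H^i(X,kL)=0$ for all $i>0$ and all
\[k\geq n\big(\Lambda+(n-1)V\big)=n(2g+s+n)V.\]
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Embeddings and syzygies}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Recall that a basepoint free divisor has property $(N_p)$ for $p\geq1$ if its section ring is generated in degree one, the relations are generated by quadrics, and the next $p-1$ steps of the minimal free resolution are linear. We use the following criterion. Its first assertion is due to Hering, Schenck and Smith \cite[Theorem 1.1]{HSS}, and its second to Hering \cite{Her}.

\begin{thm}\label{thm:HSS}
Let $B_1,\ldots,B_l$ be basepoint free Cartier divisors on a complex projective variety $X$, and let $\mathcal{B}$ be the monoid generated by their classes. Let $A_1,A_2,\ldots\in\mathcal{B}$ satisfy $A_i-B_j\in\mathcal{B}$ for all $i$ and $j$. Assume that
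\[H^i(X,A_1-B_{j_1}-\cdots-B_{j_i})=0\]
for all $i>0$ and all $j_1,\ldots,j_i$. Then $A_1+\cdots+A_p$ has property $(N_p)$ for every $p\geq1$. If $A_1$ is ample, then its section ring is Koszul.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $X$ is not toric. Then $I>0$ by Theorem~\ref{thm:size}. Assertions (1) and (2) follow from that theorem together with Proposition~\ref{prop:free} and Theorem~\ref{thm:vanishing}, because
\[n\big(\Lambda+(n-1)V\big)\leq n\big(16+4(n-1)\big)I=4n(n+3)I.\]

Suppose that $X$ is toric. Then $kL$ is basepoint free and has no higher cohomology for all $k\geq0$. Choose $n+1$ affinely independent vertices of the polytope of $L$. The product of the corresponding sections vanishes on the whole toric boundary. Hence $K_X+(n+1)L$ is linearly equivalent to an effective divisor, and $I>0$.

In both cases we now put $b:=16I$ and apply Theorem~\ref{thm:HSS} to the basepoint free divisors $bL,(b+1)L,\ldots,(2b-1)L$. Their monoid contains $jL$ for all $j\geq b$. Given $p\geq1$ and $k$ as in (4), let $A_i:=3bL$ for $i\geq2$, and let $A_1:=k_1L$ with
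\[k_1:=k-3b(p-1)\geq4n(n+11)I=4n(n+3)I+2nb.\]
Since $k_1\geq3b$, all differences $A_i-B_j$ lie in $\mathcal{B}$. The required vanishing follows from (2) for $i\leq n$, and is trivial for $i>n$. This proves (4).

For $p=1$ we obtain (3), as an ample divisor whose section ring is generated in degree one is very ample.
\end{proof}

\begin{cor}
Fix $n$ and $I_0$. The normal projective $T$-varieties of complexity one and dimension $n$ which carry an ample Cartier divisor with $I\leq I_0$ form a bounded family.
\end{cor}

\begin{proof}
We have $nL^n\leq I$. This follows from \eqref{eq:integrated}, or in the toric case from the proof above. So $4n(n+11)I\cdot L$ embeds $X$ as a nondegenerate variety of bounded degree, and hence in a projective space of bounded dimension.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparing the bounds in three special cases}
\label{sec:compare}
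%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The following cases show to what extent the results of Section~\ref{sec:multiples} are sharp.

%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Toric Case}
%%%%%%%%%%%%%%%%%%%%%%%

On a toric variety $kL$ has property $(N_p)$ for $k\geq n-1+p$ by \cite[Corollary 1.2]{HSS}, so no dependence on $I$ is needed. On the other hand, toric varieties must be excluded from Theorem~\ref{thm:size}. If $\C^*$ acts on $\PP^2$ with weights $(0,1,e)$ for some $e\geq1$ and $L$ is a line, then $V=e$ while $I=5$.

%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Product Case}
%%%%%%%%%%%%%%%%%%%%%%%%%

Let $Y$ be hyperelliptic of genus $g\geq2$ with a Weierstrass point $y$, so that $K_Y\sim(2g-2)y$. On $X=Y\times\PP^{n-1}$ take $L=\CO(y)\boxtimes\CO(1)$. Then
\[L^n=n,\qquad K_X\cdot L^{n-1}=2g-2-n(n-1),\qquad I=2g-2+3n^2+n.\]
We have $H^1(X,(2g-2)L)\neq0$, the divisor $(2g-1)L$ has base points, and $2gL$ is not very ample.

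Thus in each fixed dimension all thresholds in Theorem~\ref{thm:main} have the optimal order of growth in $I$. Moreover, the factor $16$ in part (1) cannot be replaced by any number less than $1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Rational Case}
%%%%%%%%%%%%%%%%%%%%%%%%%%

The same growth occurs for $g=0$, where it is caused by the product $sV$. Fix integers $e\geq3$ and $\gamma\geq1$, and put $N=e\gamma+1$. Let $Y=\PP^1$ and $\Box=[0,e]$. At $N$ points different from $\infty$ we set $\Psi_P(u)=u/e$. Let the graph of $\Psi_\infty$ have the vertices
\[(0,0),\qquad(1,-\gamma),\qquad(e,-N).\]
Then $\tau(0)=\tau(e)=0$ and $\tau(1)=1/e$. So we have a divisorial polytope, and it attains equality in Lemma~\ref{lem:basic}(4). Here $V=e$ and $s=N+1$, and the formulae of Section~\ref{sec:multiples} give
\[L^2=1,\qquad K_X\cdot L=-2e+N(e-1)+(e-2)=\gamma e(e-1)-3.\]
Hence $I=\gamma e(e-1)+5$.

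Now take $k=\gamma e(e-1)-1$. At the weight $w=(k,k)$ we find
\[\deg\fl{\Psi(w)}=N\fl{k/e}-\gamma k=-1.\]
By Remark~\ref{rmk:contraction} the divisor $kL=(I-6)L$ has a base point. Furthermore, $k/\Lambda$ tends to $1$ as $e$ grows. So Proposition~\ref{prop:free} is asymptotically sharp, already for rational $\C^*$-surfaces with $L^2=1$.

\end{document}
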